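\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\id}{1\!\!1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\begin{center}
{\large Sharp Basis Theorem for Generalized Bell States and Deterministic Dense Coding}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The basis theorem of Zhang, Zeng, and Lian says that the $d^2$ states obtained by extending a generalized Bell basis by a matrix $M$ are orthonormal exactly when $M$ is unitary. It is known from dense coding that $d^2-1$ such states already force unitarity. This work proves that $d^2-1$ is the exact threshold in every dimension and studies how far $M$ can be from unitary below it. First, $d^2-2$ orthonormal states are constructed with a nonunitary $M$ for every $d$. For prime $d$, every normalized $M$ close enough to a unitary is allowed. Then, $d+1$ orthonormal states are shown to require a largest Schmidt weight of at most $(d-1)/d$, and the least entangled states that admit $N$ orthonormal states are found for all $d<N\le 2d$. This proves two conjectures of Mozes, Oppenheim, and Reznik. In addition, the bound $d/N$ on the largest Schmidt weight is shown to be attained for all but a vanishing fraction of the values $d\le N\le d^2$ as $d$ grows.
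\end{abstract}

\section{Introduction}

A generalized Bell basis is produced from one maximally entangled two-qudit state by $d^2$ unitary gates acting on a single qudit. Such bases underlie both quantum teleportation \cite{Bennett1993} and dense coding \cite{BW1992}, and Werner showed that the two protocols are classified by the same data \cite{Werner2001}. It is therefore natural to ask how much of a Bell basis survives when the initial state is deformed by a $d\times d$ matrix $M$. The basis theorem of Zhang, Zeng, and Lian \cite{ZZL2026}, which extends a lemma of Kauffman \cite{Kauffman2005}, answers this question for a complete basis: all $d^2$ states remain orthonormal if and only if $M$ is unitary.

The question for $N<d^2$ states, with freely chosen gates, is the problem of deterministic dense coding, where $N$ is the number of messages that Alice can send to Bob without error. It was posed by Mozes, Oppenheim, and Reznik \cite{MOR2005}. Two general restrictions are known. Wu, Cohen, Sun, and Griffiths proved that the largest Schmidt weight satisfies $\lambda_0\le d/N$ \cite{WCSG2006}. Ji, Feng, Duan, and Ying proved that $N=d^2-1$ already requires maximal entanglement \cite{JFDY2006}, and Bourdon and Gerjuoy extended this to nonunitary encodings \cite{BG2009}.

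Whether these restrictions are optimal has mostly been studied numerically. The computations in \cite{MOR2005,BC2008}, which are complete for $d=3,4$, suggest three statements.
\begin{enumerate}
\item[(C1)] In every dimension, some partially entangled state supports $d^2-2$ messages \cite{MOR2005}.
\item[(C2)] The least entangled state supporting $d+1$ messages has Schmidt weights $(\frac{d-1}{d},\frac1d)$. For $d+j$ messages with $2\le j\le d$, the weights are $(\frac{d}{d+j},\frac{j}{d+j})$ \cite{MOR2005}.
\item[(C3)] The bound $\lambda_0\le d/N$ is attained for $d\le N\le d^2$, except at $N=d+1$ and $N=d^2-1$ \cite{BC2008}.
\end{enumerate}
To our knowledge, the largest alphabet previously constructed for a partially entangled state in general dimension has $d^2-d$ letters \cite{MOR2005}. For $N=d+1$, the best general bound was $\lambda_0\le\frac12\bigl(1+\sqrt{(d-2)/(d+2)}\bigr)$, and the conjectured bound was proved under the assumption that two of the gates are shift operators \cite{GWB2008}. Equality $\lambda_0=d/N$ was known for multiples of $d$ and certain $N$ with $d/N=(m-1)/m$ \cite{MOR2005}, and for $N=d+2$ and $N=2d-1$ \cite{BGMW2008}.

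The present paper contains three results. First, we prove (C1), which makes the basis theorem sharp in every dimension. The construction climbs a chain of algebras generated by generalized Pauli matrices and confines the effect of the nonunitary $M$ to two basis vectors. Second, we prove (C2) and extend its second part to $N=qd+j$ with $q<d/3$. Third, we prove (C3) for $d+2\le N\le d\lceil d/3\rceil$ and for $d+2\le N\le d^2-18(d\ln d)^{3/2}$. We do not settle (C3) for all the remaining values of $N$.

Section 2 fixes the notation. Section 3 proves the sharp basis theorem, and Section 4 gives an exact version for multiple qubits. Section 5 treats the least entangled states and the bound $d/N$, and Section 6 lists open questions. Appendix A proves a lemma on Fourier matrices, and Appendix B contains the construction for large $d$.

\section{Notation for Bell states and dense coding}

We follow the notation of \cite{ZZL2026}. The generalized two-qudit Bell state in $\mathscr H_d\otimes\mathscr H_d$ is $|\Omega\rangle=d^{-1/2}\sum_i|i\rangle\otimes|i\rangle$. With $\omega_r=e^{2\pi\ii/r}$, the generalized Pauli matrices in dimension $r$ are $\mathcal X|x\rangle=|x+1\rangle$ and $\mathcal Z|x\rangle=\omega_r^x|x\rangle$, where $x\in\mathbb Z_r$. Square matrices carry the Hilbert--Schmidt inner product divided by their size. For $d\times d$ matrices it reads
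\begin{equation}
\langle A,B\rangle=\frac1d\tr(A^\dagger B)=\langle\Omega|(A^\dagger B\otimes\id_d)|\Omega\rangle .
\end{equation}

The matrix $M$ is always normalized by $\langle M,M\rangle=1$. The \emph{Schmidt weights} $\lambda_0\ge\dots\ge\lambda_{d-1}$ of the state $(M\otimes\id_d)|\Omega\rangle$ are the eigenvalues of $M^\dagger M/d$. They are all equal exactly when $M$ is unitary. We omit zero weights when listing them.

Let $\cN(M)$ be the largest $N$ for which there are unitary matrices $U_a$ making the states
\begin{equation}\label{states}
|\Omega M(a)\rangle=(U_aM\otimes\id_d)|\Omega\rangle,\qquad a=0,\dots,N-1,
\end{equation}
orthonormal. The state \emph{supports $N$ messages} if $\cN(M)\ge N$. By the polar decomposition, this holds if and only if there are $N$ matrices $A_a$ with
\begin{equation}\label{matrixform}
\langle A_a,A_b\rangle=\delta_{ab},\qquad A_a^\dagger A_a=M^\dagger M .
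\end{equation}
The number $\cN(M)$ depends only on the Schmidt weights. By transposition, all the results below also apply to the states $|M\Omega(a)\rangle=(MU_a\otimes\id_d)|\Omega\rangle$.

We shall need the bound of \cite{WCSG2006} in operator form. Take $M=\operatorname{diag}(\sqrt{d\lambda_i})$, and put $|v_a\rangle=U_a|0\rangle$ and $S=\sum_a|v_a\rangle\langle v_a|$. Bessel's inequality for the states \eqref{states}, applied to a unit vector $|v\rangle\otimes|0\rangle$, gives $\lambda_0\langle v|S|v\rangle\le1$. Since $\tr S=N$, it follows that
\begin{equation}\label{wcsg}
S\le\lambda_0^{-1}\id_d,\qquad \lambda_0\le d/N .
\end{equation}

\section{The sharp basis theorem}

This section determines how many of the states \eqref{states} must be orthonormal in order to force $M$ to be unitary.

\begin{theorem}\label{main}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] If $\cN(M)\ge d^2-1$, then $M$ is unitary.
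\item[(ii)] Write $d=pn$ with $p$ prime. For every probability vector $\mu=(\mu_0,\dots,\mu_{p-1})$ sufficiently close to the uniform one, the matrix
\begin{equation}
M_\mu=\operatorname{diag}(\sqrt{p\mu_0},\dots,\sqrt{p\mu_{p-1}})\otimes\id_n
\end{equation}
satisfies $\cN(M_\mu)\ge d^2-2$.
\end{enumerate}
Hence, for $1\le N\le d^2$, the orthonormality of $N$ states \eqref{states} forces $M$ to be unitary if and only if $N\ge d^2-1$.
\end{theorem}

Part (ii) is the new statement. Part (i) is due to \cite{JFDY2006}, and we recall a short proof along the lines of \cite{GWB2008}. Suppose that $d^2-1$ matrices $A_a=U_aM$ are orthonormal. They lie in a space of dimension $d\cdot\operatorname{rank}M$, so $P=M^\dagger M$ is invertible. Complete them to an orthonormal basis by a matrix $C$. The completeness relation reads
\begin{equation}
\sum_aA_aQA_a^\dagger+CQC^\dagger=d\,\tr(Q)\,\id_d
\end{equation}
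for every matrix $Q$. Taking $Q=P^{-1}$ gives $CP^{-1}C^\dagger=c\,\id_d$ with $c>0$, and thus $C^\dagger C=cP$. The completeness relation for the adjoint basis, at $Q=\id_d$, then gives $(d^2-1+c)P=d^2\id_d$. Since $\tr P=d$, the matrix $M$ is unitary.

\subsection{Unitary matrices of prime size}

The starting point of the construction is that the moduli of a Fourier matrix of prime size can be varied freely.

\begin{lemma}\label{prime}
Let $r$ be prime.
\begin{enumerate}
\item[(a)] For every $r\times r$ doubly stochastic matrix $B$ with entries sufficiently close to $1/r$, there is a unitary matrix $V$ with $|V_{yx}|^2=B_{yx}$.
\item[(b)] For every probability vector $(b_0,\dots,b_{r-1})$ sufficiently close to the uniform one, there are numbers $c_k$ with $|c_k|^2=b_k$ such that $|\sum_kc_kz^k|=1$ whenever $z^r=1$.
\end{enumerate}
For $r=2$, both statements hold without the closeness assumption.
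\end{lemma}

Part (a) is known \cite{BEKTZ2005,TZ2008}, and part (b) is its circulant counterpart. Both are proved in Appendix A. Part (a) is false for $r=4$ \cite{BEKTZ2005}, so composite dimensions require a further argument.

\subsection{Bases with prescribed profiles}

Factor $\mathscr H_n$ into a tensor product of spaces of prime dimension. Let $u_1,\dots,u_T$ list the matrices $\mathcal Z$ and $\mathcal X$ of all the factors, with $T=0$ if $n=1$. Each $u_t$ has prime order $r_t$, any two commute up to a phase, and their ordered products form an orthonormal basis of the $n\times n$ matrices. Let $\cA_t$ be the algebra generated by $u_1,\dots,u_t$, with $\cA_0=\mathbb C\id_n$. It is closed under Hermitian conjugation, has dimension $L_t=r_1\cdots r_t$, and splits into an orthogonal sum
\begin{equation}\label{grading}
\cA_t=\bigoplus_{k=0}^{r_t-1}u_t^k\cA_{t-1}.
\end{equation}
The last algebra $\cA_T$ consists of all $n\times n$ matrices.

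Let $\cA_t^p$ be the space of tuples $\mathbf A=(A_x)_{x\in\mathbb Z_p}$ with $A_x\in\cA_t$, equipped with the inner product $\sum_x\langle A_x,B_x\rangle$. Given a probability vector $\pi$, we say that $\mathbf A$ has \emph{profile} $\pi$ if $A_x=\sqrt{\pi_x}\,W_x$ with a unitary $W_x\in\cA_t$ for each $x$.

For fixed unitary matrices $G_x\in\cA_t$, the map $(A_x)\mapsto(G_xA_x)$ preserves inner products and profiles. We call it a \emph{gauge transformation}. It can bring any one vector of profile $\pi$ to the form $(e_x\id_n)_x$, where the $e_x$ are arbitrary complex numbers with $|e_x|^2=\pi_x$. Write $\mathbf 1=(1,\dots,1)\in\mathbb R^p$.

\begin{lemma}\label{tower}
Let $0\le t\le T$. Suppose that the probability vectors $\mu,\alpha,\beta$ are sufficiently close to the uniform one and satisfy
\begin{equation}\label{balance}
(pL_t-2)\mu+\alpha+\beta=L_t\mathbf 1 .
\end{equation}
Then $\cA_t^p$ has an orthonormal basis in which one vector has profile $\alpha$, another has profile $\beta$, and the remaining $pL_t-2$ have profile $\mu$.
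\end{lemma}

The proof is by induction on $t$. At $t=0$, condition \eqref{balance} says that the $p\times p$ matrix with rows $\alpha,\beta,\mu,\dots,\mu$ is doubly stochastic. The rows of the unitary matrix given by Lemma~\ref{prime}(a) form the required basis.

For the inductive step, write $L=L_{t-1}$, $r=r_t$, and $u=u_t$. First, we assign the two exceptional profiles to different summands of \eqref{grading}. Put $\alpha^{(0)}=\alpha$, $\alpha^{(1)}=\beta$, and $\alpha^{(k)}=\mu$ for $2\le k<r$, and define
\begin{equation}\label{gamma}
\gamma^{(k)}=L\mathbf 1-(pL-2)\mu-\alpha^{(k)} .
\end{equation}
The entries of $\gamma^{(k)}$ sum to one, and $\gamma^{(k)}$ tends to the uniform vector when $\mu,\alpha,\beta$ do. The induction hypothesis therefore provides, for each $k$, an orthonormal basis $\mathcal B_k$ of $\cA_{t-1}^p$ with profiles $\alpha^{(k)},\gamma^{(k)},\mu,\dots,\mu$. Denote its vector of profile $\gamma^{(k)}$ by $\mathbf E_k$.

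Second, we fix the gauge. Summing \eqref{gamma} over $k$ and using \eqref{balance} gives
\begin{equation}
\sum_{k=0}^{r-1}\gamma^{(k)}=rL\mathbf 1-(rpL-r-2)\mu-\alpha-\beta=r\mu .
\end{equation}
Thus, for each $x$, the numbers $\gamma^{(k)}_x/(r\mu_x)$ form a nearly uniform probability vector indexed by $k$. Let $c_{x,k}$ be the coefficients assigned to it by Lemma~\ref{prime}(b). After a separate gauge transformation of each $\mathcal B_k$, we may assume that
\begin{equation}
\mathbf E_k=\bigl(\sqrt{r\mu_x}\,c_{x,k}\,\id_n\bigr)_x .
\end{equation}

Third, we combine the bases. Multiply every component of every vector of $\mathcal B_k$ on the left by $u^k$. By \eqref{grading}, the union of the sets $u^k\mathcal B_k$ is an orthonormal basis of $\cA_t^p$. It remains one when the $r$ vectors $u^k\mathbf E_k$ are replaced by their Fourier transforms
\begin{equation}\label{mix}
\frac1{\sqrt r}\sum_{k=0}^{r-1}\omega_r^{ak}u^k\mathbf E_k
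=\Bigl(\sqrt{\mu_x}\sum_{k=0}^{r-1}c_{x,k}(\omega_r^au)^k\Bigr)_x,\qquad a\in\mathbb Z_r .
\end{equation}
The unitary matrix $\omega_r^au$ has only $r$th roots of unity as eigenvalues, so each sum on the right is unitary. All the vectors \eqref{mix} therefore have profile $\mu$. The only exceptional profiles left are $\alpha$ and $\beta$, which proves the lemma.

\subsection{Construction of $d^2-2$ orthonormal states}\label{construction}

We now prove Theorem~\ref{main}(ii). Put $L=n^2$ and, for $k\in\mathbb Z_p$, define
\begin{equation}
J_k(\mathbf A)=\sqrt p\sum_{x\in\mathbb Z_p}|x+k\rangle\langle x|\otimes A_x .
\end{equation}
These maps embed $\cA_T^p$ isometrically onto $p$ mutually orthogonal subspaces of the $d\times d$ matrices. A vector of profile $\mu$ is sent to a matrix $A$ with $A^\dagger A=M_\mu^\dagger M_\mu$. This is a block form of the shift-and-multiply construction \cite{Werner2001,MOR2005}. On its own it loses at least one state in each of the $p$ subspaces, so we shall mix the subspaces by a unitary matrix $V$.

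The squared moduli of $V$ will be $B_{x+k,x}=b^{(k)}_x$, chosen as follows. Set
\begin{equation}
b_x=\frac{L-(pL-1)\mu_x}{p\mu_x},\qquad C_x=1-(p-2)b_x,\qquad R_x=1-\sum_{k=2}^{p-1}b_{x-k},
\end{equation}
and note that $\sum_xp\mu_xb_x=1$. Put $b^{(k)}=b$ for $2\le k<p$. Since $\sum_xC_x=\sum_xR_x$, the equations
\begin{equation}\label{flow}
b^{(1)}_x-b^{(1)}_{x-1}=C_x-R_x\quad(x\in\mathbb Z_p),\qquad \sum_xp\mu_xb^{(1)}_x=1
\end{equation}
have a unique solution. Finally, put $b^{(0)}_x=C_x-b^{(1)}_x$.

The columns of $B$ sum to one by the definition of $C_x$. Row $y$ has the sum $C_y-b^{(1)}_y+b^{(1)}_{y-1}+1-R_y$, which equals one by \eqref{flow}. All entries depend continuously on $\mu$ and equal $1/p$ for uniform $\mu$. Hence Lemma~\ref{prime}(a) gives a unitary $V$ with $|V_{x+k,x}|^2=b^{(k)}_x$.

Next, define
\begin{equation}\label{topprofiles}
\gamma^{(k)}_x=p\mu_xb^{(k)}_x,\qquad \alpha^{(k)}=L\mathbf 1-(pL-2)\mu-\gamma^{(k)} .
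\end{equation}
The entries of $\gamma^{(k)}$ sum to one for $k\ge1$ by construction, and for $k=0$ their sum is $p-(p-2)-1=1$. Thus $\gamma^{(k)}$ and $\alpha^{(k)}$ are nearly uniform probability vectors. The choice of $b$ ensures that $\alpha^{(k)}=\mu$ for all $k\ge2$.

By Lemma~\ref{tower}, there is for each $k$ an orthonormal basis $\mathcal B_k$ of $\cA_T^p$ with profiles $\alpha^{(k)},\gamma^{(k)},\mu,\dots,\mu$. After a gauge transformation, its vector of profile $\gamma^{(k)}$ is $\mathbf E_k=(\sqrt{p\mu_x}\,V_{x+k,x}\id_n)_x$. The union of the sets $J_k(\mathcal B_k)$ is an orthonormal basis of the $d\times d$ matrices. Replace its $p$ members $J_k(\mathbf E_k)$ by
\begin{equation}
\frac1{\sqrt p}\sum_{k=0}^{p-1}\omega_p^{ak}J_k(\mathbf E_k)
=(\mathcal Z^aV\mathcal Z^{-a}\otimes\id_n)M_\mu,\qquad a\in\mathbb Z_p .
\end{equation}
Every member $A$ of the new orthonormal basis satisfies $A^\dagger A=M_\mu^\dagger M_\mu$, apart from the two that come from the profiles $\alpha^{(0)}$ and $\alpha^{(1)}$. Discarding these two leaves $d^2-2$ solutions of \eqref{matrixform}. This completes the proof of Theorem~\ref{main}.

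For $n=1$, the matrices $M_\mu$ represent all Schmidt weights near the uniform ones, which gives the following consequence.

\begin{corollary}
For prime $d$, every partially entangled pure state sufficiently close to a maximally entangled state has $\cN=d^2-2$.
\end{corollary}

\section{The sharp basis theorem for multiple qubits}

For multiple qubits, the construction is explicit and gives the exact range of $\mu$. Let $d=2^m$, $p=2$, and $\mu=(\frac12+\delta,\frac12-\delta)$. Up to the twist operator of \cite{ZZL2026}, which only reorders the qubits, $(M_\mu\otimes\id_d)|\Omega\rangle$ is the tensor product of $m-1$ Bell pairs and one pair in the state $\sqrt{\mu_0}|00\rangle+\sqrt{\mu_1}|11\rangle$.

\begin{theorem}\label{qubits}
Let $d=2^m$ with $m\ge2$, and let $0<\delta\le\frac12$. Then $\cN(M_\mu)=d^2-2$ if and only if $\delta\le1/(d^2-2)$. In particular, $\lambda_0=d/N$ is attained at $N=d^2-2$.
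\end{theorem}

Necessity follows from \eqref{wcsg}, because $\lambda_0=(1+2\delta)/d$. For sufficiency, note that every prime in Section 3 now equals $2$, so Lemma~\ref{prime} needs no closeness assumption. Since $\mu_0,\mu_1>0$, we only have to check that each profile that occurs has its first entry in $[0,1]$.

In Subsec.~\ref{construction} one finds $b_x^{(k)}=\frac12$, so that $\gamma^{(k)}=\mu$ and
\begin{equation}
\alpha^{(k)}_0=\tfrac12\bigl(1-(d^2-2)\delta\bigr)\in[0,\tfrac12].
\end{equation}
In the inductive step of Lemma~\ref{tower}, condition \eqref{balance} reads $\alpha_0+\beta_0=1-(4L-2)\delta$, and \eqref{gamma} gives
\begin{equation}
\gamma^{(0)}_0=1-(2L-2)\delta-\alpha_0=\beta_0+2L\delta .
\end{equation}
The first expression is at most one and the second is nonnegative. Exchanging $\alpha$ and $\beta$ gives the same conclusion for $\gamma^{(1)}_0$. Hence $\cN(M_\mu)\ge d^2-2$, and equality follows from Theorem~\ref{main}(i).

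As an example, take $d=4$ and $\mu=(\frac47,\frac37)$. In terms of the Pauli matrices $X,Y,Z$, consider the seven pairs
\begin{equation}
\begin{gathered}
(2,\,-\sqrt3),\qquad(\sqrt3\pm\ii\sqrt5Z,\;2\pm\ii\sqrt2Z),\\
\Bigl(\frac{\sqrt7X\pm Y}{\sqrt2},\;\pm\sqrt3Y\Bigr),\qquad
\Bigl(Z\pm\sqrt3Y,\;-\frac{\sqrt5Z\pm Y}{\sqrt2}\Bigr),
\end{gathered}
\end{equation}
where the signs within a pair are chosen together. After division by $\sqrt7$, they are orthonormal and have profile $\mu$. Their images under $J_0$ and $J_1$ give $14$ messages with $\lambda_0=4/14$.

\section{Least entangled states for a given number of messages}

Below the threshold of Theorem~\ref{main}, the conclusion that $M$ is unitary is replaced by the inequality \eqref{wcsg}, that is, $\|M\|^2\le d^2/N$ in the operator norm. We first find the optimal improvement of this inequality at $N=d+1$, and then show that it cannot be improved for most other $N$.

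\subsection{The case of $d+1$ messages}

\begin{theorem}\label{dplusone}
If $\cN(M)\ge d+1$, then $\lambda_0\le(d-1)/d$. The state with Schmidt weights $(\frac{d-1}d,\frac1d)$ supports $d+1$ messages.
\end{theorem}

Take $M$ diagonal and $N=d+1$, and use the notation preceding \eqref{wcsg}. Write
\begin{equation}
|\Omega M(a)\rangle=\sqrt{\lambda_0}\,|v_a\rangle\otimes|0\rangle+|\eta_a\rangle,\qquad
|\eta_a\rangle=\sum_{i\ge1}\sqrt{\lambda_i}\,U_a|i\rangle\otimes|i\rangle .
\end{equation}
The vector $|\eta_a\rangle$ has squared norm $1-\lambda_0$. Since $U_a$ is unitary, it lies in the range of the projector $(\id_d-|v_a\rangle\langle v_a|)\otimes\id_d$.

The $d+1$ states span a space of dimension $d+1$, which must contain a unit vector $|w\rangle$ orthogonal to $\mathscr H_d\otimes|0\rangle$. Let $\rho$ be the reduced density matrix of $|w\rangle$ on the first qudit. The Cauchy--Schwarz inequality gives
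\begin{equation}
|\langle w|\Omega M(a)\rangle|^2=|\langle w|\eta_a\rangle|^2\le(1-\lambda_0)\,\langle v_a|(\id_d-\rho)|v_a\rangle .
\end{equation}
Sum over $a$, and apply \eqref{wcsg} together with $\id_d-\rho\ge0$. The result is
\begin{equation}
1\le(1-\lambda_0)\tr\bigl((\id_d-\rho)S\bigr)\le(1-\lambda_0)\frac{d-1}{\lambda_0},
\end{equation}
which is the claimed bound.

The matching example is that of \cite{MOR2005}. Choose $d$ unit vectors $|v_a\rangle$ orthogonal to $|1\rangle$ with mutual inner products $-1/(d-1)$, and let $U_a|0\rangle=|v_a\rangle$ and $U_a|1\rangle=|1\rangle$. The last gate exchanges $|0\rangle$ and $|1\rangle$.

\subsection{A cyclic construction}

The remaining constructions use the orbit of a single matrix under a cyclic group. Similar orbits are used in \cite{CKP2022,BB2025} to obtain unitary bases of finite-dimensional operator algebras.

\begin{lemma}\label{cyclic}
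Let $A$ be a matrix with $d$ rows and at most $d$ columns. Give row $i$ a label $\chi_i\in\mathbb Z_N$ and column $l$ a label $\psi_l\in\mathbb Z_N$. Suppose that columns with different labels are orthogonal, that some column has squared norm $d$, and that
\begin{equation}\label{cover}
\sum_{\chi_i+\psi_l=g}|A_{il}|^2=1\qquad\text{for every }g\in\mathbb Z_N .
\end{equation}
Then $M=\sqrt{d/N}\,A$, padded with zero columns, has $\cN(M)=N$ and $\lambda_0=d/N$.
\end{lemma}

To see this, put $D_1=\operatorname{diag}(\omega_N^{\chi_i})$, $D_2=\operatorname{diag}(\omega_N^{\psi_l})$, and $A_a=D_1^aMD_2^a$ for $a\in\mathbb Z_N$, with arbitrary labels on the zero columns. The orthogonality assumption makes $D_2$ commute with $M^\dagger M$, so $A_a^\dagger A_a=M^\dagger M$. By \eqref{cover},
\begin{equation}
\langle A_a,A_b\rangle=\frac1N\sum_{g\in\mathbb Z_N}\omega_N^{(b-a)g}=\delta_{ab}.
\end{equation}
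Hence $\cN(M)\ge N$. One diagonal entry of $M^\dagger M/d$ equals $d/N$, so $\lambda_0\ge d/N$. By \eqref{wcsg}, both inequalities are equalities.

\subsection{The case of $qd+j$ messages}

\begin{theorem}\label{least}
Let $N=qd+j$ with $2\le j\le d$, where $q=1$ or $2\le q<d/3$. The state with Schmidt weights
\begin{equation}\label{extremal}
\bigl(\underbrace{d/N,\dots,d/N}_{q},\;j/N\bigr)
\end{equation}
has $\cN=N$.
\end{theorem}

Call a column \emph{$j$-flat} if it has $j$ entries of modulus one and all its other entries vanish. It suffices to find $q+1$ orthogonal columns, of which the first $q$ are $d$-flat and the last, $f$, is $j$-flat. Indeed, order the rows so that $f$ is supported on $0,\dots,j-1$, and take $\chi_i=i$ and $\psi_l=ld$. The nonzero entries then meet every residue modulo $N$ once, so Lemma~\ref{cyclic} applies and gives the weights \eqref{extremal}.

For $q=1$, take the column of ones, and let the nonzero entries of $f$ be the $j$th roots of unity.

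For $2\le q<d/3$, put $s=\lfloor(d-1)/3\rfloor$ and $s'=d-2s$, so that $q\le s<s'\le s+3$. Attach numbers $z_i$ to the $d$ rows by listing the $s$th roots of unity twice and the $s'$th roots of unity once. Call two rows \emph{twins} if they carry the same number in the first two lists. The columns $(z_i^l)_i$ with $0\le l<q$ are $d$-flat and mutually orthogonal. Their inner products with $f$ do not change if entries of $f$ in rows with a common value of $z_i$ are altered while their sum is kept fixed.

Suppose first that $2\le j\le2s+1$. Place the entries $1,-1$ on $\lfloor j/2\rfloor$ pairs of twins, including the pair with $z_i=1$. If $j$ is odd, replace that pair by the three cube roots of unity on the three rows with $z_i=1$. The resulting column has the required properties.

Suppose next that $s'\le j\le d$. Start with $f_i=z_i^s$ on the third list and $f_i=0$ elsewhere. This column is orthogonal to the others because $0<s-l<s'$. If $j-s'$ is even, add $1,-1$ on $(j-s')/2$ pairs of twins. If it is odd, add $1,-1$ on $(j-s'-1)/2$ pairs with $z_i\ne1$, and replace the entry $1$ at $z_i=1$ by $e^{\pm\ii\pi/3}$ on two rows with $z_i=1$. Since $s'\le2s+2$, the two cases cover all $j$, and the theorem is proved.

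Every probability vector with entries at most $d/N$ is majorized by \eqref{extremal}. Likewise, every probability vector with entries at most $(d-1)/d$ is majorized by $(\frac{d-1}d,\frac1d)$. Since entropy is strictly Schur concave, the bound \eqref{wcsg} and the last two theorems give the following corollary, which contains (C2).

\begin{corollary}
Let $N=d+1$, or let $N$ be as in Theorem~\ref{least}. Among the pure states that support $N$ messages, the state given in Theorem~\ref{dplusone} or Theorem~\ref{least}, respectively, has the least entanglement entropy. It is the only minimizer up to local unitary gates.
\end{corollary}

\subsection{Optimality of the bound $d/N$}

The weights \eqref{extremal} cannot support $N$ messages when $j=1$ \cite{BC2008}. Nevertheless, the value $\lambda_0=d/N$ can be reached with other weights, and over a much longer range.

\begin{theorem}\label{saturation}
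There is a matrix $M$ with $\cN(M)=N$ and $\lambda_0=d/N$ whenever
\begin{equation}
d+2\le N\le\max\bigl\{2d,\;d\lceil d/3\rceil,\;d^2-18(d\ln d)^{3/2}\bigr\}.
\end{equation}
\end{theorem}

Since $\lceil d/3\rceil=s+1$, Theorem~\ref{least} covers the first two ranges except for $N=qd+1$ with $2\le q\le s$. In that case, keep the numbers $z_i$ and take the $q-1$ columns $(z_i^l)_i$ with $0\le l\le q-2$. Define a further column $f$ by $f_i=z_i^{q-1}$ on the first two lists and $f_i=-z_i^{q-1}$ on the third. Then replace its entries $1,1,-1$ at $z_i=1$ by $e^{\ii\pi/3},e^{-\ii\pi/3},0$. Let a last column $f'$ have the entries $1,-1$ on one pair of twins with $z_i\ne1$.

These $q+1$ columns are orthogonal, $f$ is $(d-1)$-flat, and $f'$ is $2$-flat. Order the rows so that $f'$ is supported on $0,1$ and $f$ vanishes at $d-1$. Lemma~\ref{cyclic} applies with $\chi_i=i$ and the column labels $0,d,\dots,(q-1)d,\,qd-1$. The third range is treated in Appendix B.

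\section{Concluding remarks}

The hypothesis of the basis theorem can be weakened from $d^2$ to $d^2-1$ orthonormal states, and we have shown that it can be weakened no further in any dimension. Together with \cite{BG2009}, this shows that $d^2-2$ is exactly the largest alphabet for deterministic dense coding with a partially entangled pure two-qudit state, even when arbitrary quantum operations are allowed for encoding. We have also determined the least entangled states for all alphabets with $d<N\le2d$.

Three questions remain. First, for composite $d$, Theorem~\ref{main} covers the matrices $M_\mu$ and not a whole neighborhood of the unitary matrices. Second, our argument gives no explicit range for $\mu$ unless $d$ is a power of two. Third, (C3) is still open in general above the range of Theorem~\ref{saturation}. The last term in that theorem is an asymptotic result, as it exceeds $d\lceil d/3\rceil$ only for very large $d$.

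\appendix

\section{Proof of Lemma~\ref{prime}}

For $r=2$, part (a) is solved by a real rotation and part (b) by $(c_0,c_1)=(\sqrt{b_0},\ii\sqrt{b_1})$. Let $r$ be an odd prime and write $\omega=\omega_r$. By the implicit function theorem, it suffices in each case to find a preimage of the uniform point at which the derivative is surjective.

For part (a), put $V=e^KF$, with $F_{yx}=\omega^{xy}/\sqrt r$ and $K^\dagger=-K$. The derivative of $|V_{yx}|^2$ at $K=0$ is $\frac2r\operatorname{Re}\sum_sK_{y,y+s}\omega^{sx}$. Suppose that a real matrix $(\tau_{yx})$ is orthogonal to the image of this derivative, and put $\hat\tau_y(s)=\sum_x\tau_{yx}\omega^{sx}$. For $s\ne0$, choose $K_{y,y+s}=z$, $K_{y+s,y}=-\bar z$, and all other entries zero. Then
\begin{equation}
\operatorname{Re}\bigl[z\bigl(\hat\tau_y(s)-\hat\tau_{y+s}(s)\bigr)\bigr]=0\qquad\text{for all }z\in\mathbb C .
\end{equation}
Since $s$ generates $\mathbb Z_r$, the coefficient $\hat\tau_y(s)$ is independent of $y$. Hence $\tau_{yx}$ is the sum of a function of $y$ and a function of $x$. The image therefore contains every real matrix with zero row and column sums, as required.

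For part (b), define $c_k$ by $\sum_kc_k\omega^{kx}=f(x)$, where $f(x)=\omega^{x^2}e^{\ii\theta(x)}$ and $\theta\in\mathbb R^r$. Then
\begin{equation}
\sum_k|c_k|^2\omega^{ks}=\frac1r\sum_xf(x+s)\overline{f(x)} .
\end{equation}
At $\theta=0$, the right side equals $\delta_{s0}$, so $|c_k|^2=1/r$. Its derivative in the direction $\theta$ is
\begin{equation}
\frac{\ii}{r}\bigl(\omega^{-s^2}-\omega^{s^2}\bigr)\sum_x\theta(x)\omega^{2sx}.
\end{equation}
The prefactor is nonzero for $s\ne0$, so the kernel consists of the constant functions. The derivative thus has rank $r-1$, which is the dimension of the probability simplex.

\section{Proof of Theorem~\ref{saturation} for large $d$}

Let $d\lceil d/3\rceil<N\le d^2-18(d\ln d)^{3/2}$, and write $N=qd+j$ with $1\le j\le d$. This range is empty unless $d>324(\ln d)^3$, which forces $d>100$ and $\ln d>4$. Put $h=\lceil1+\ln d\rceil$. Then
\begin{equation}\label{sizes}
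2h\le3\ln d<d/3\le q\le d-18\sqrt d\,(\ln d)^{3/2}.
\end{equation}
We first prescribe the squared moduli in Lemma~\ref{cyclic} and then realize them by orthogonal columns.

Let $\sigma$ be the indicator function of $\{0,\dots,j-1\}$ on $\mathbb Z_d$. Define the row labels by $\chi_0=0$ and $\chi_{i+1}=\chi_i+q+\sigma(i)$, which is consistent modulo $N$. For a fixed $e\in\{0,\dots,2h-1\}$, the residues $\chi_i+t$ with $e\le t<e+q$ cover $\mathbb Z_N$ once, apart from the gaps
\begin{equation}
\chi_i+e+q=\chi_{i+1}+e-1,\qquad\sigma(i)=1 .
\end{equation}
Fill the gaps using the left expression if $e<h$ and the right expression if $e\ge h$. Averaging over $e$ gives, for $0\le t\le q+2h-2$, the functions
\begin{equation}
F_t(i)=c_t+\frac1{2h}
\begin{cases}
\sigma(i-1),&h-1\le t\le2h-2,\\
\sigma(i),&q\le t\le q+h-1,\\
0,&\text{otherwise},
\end{cases}
\end{equation}
where $c_t$ is the fraction of the values of $e$ with $e\le t<e+q$. By construction,
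\begin{equation}\label{partition}
\sum_{\chi_i+t=g}F_t(i)=1\qquad\text{for every }g\in\mathbb Z_N .
\end{equation}
Call the $2h$ values of $t$ in the first two cases exceptional. They all have $c_t\ge\frac12$. The other $q-1$ functions $F_t$ are constant, and $F_{q-1}=1$.

Next, we choose disjoint sets $K_t\subset\mathbb Z_d$, one for each exceptional $t$, such that each $K_t$ contains a pair $\{\kappa,\kappa+\xi\}$ for every $1\le\xi\le d/2$. Put $\nu=3\sqrt{(\ln d)/d}$, so that $2h\nu<1$. Assign the elements of $\mathbb Z_d$ independently, each going to any given $K_t$ with probability $\nu$ and to none of the sets with probability $1-2h\nu$. For each $\xi$, there are at least $d/3$ disjoint pairs with difference $\xi$. A given $K_t$ therefore contains no such pair with probability at most $e^{-\nu^2d/3}=d^{-3}$. The total probability of these failures is at most $h/d^2<\frac12$. By Markov's inequality, $\sum_t|K_t|>4h\nu d$ has probability at most $\frac12$. Hence suitable sets exist with
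\begin{equation}\label{room}
\sum_t|K_t|\le4h\nu d\le18\sqrt d\,(\ln d)^{3/2}\le d-q .
\end{equation}

Let $\phi_\kappa$ be the column $(\omega_d^{\kappa i})_i$. For $1\le\xi\le d/2$, the Fourier coefficients of $\sigma$ satisfy
\begin{equation}
\Bigl|\frac1d\sum_i\sigma(i)\omega_d^{-\xi i}\Bigr|\le\frac1{d\sin(\pi\xi/d)}\le\frac1{2\xi}.
\end{equation}
An exceptional $F_t$ is therefore a constant of size at least $\frac12$ plus a sum of cosines with amplitudes $0\le a_\xi\le1/(2h\xi)$. Since $\sum_\xi a_\xi\le(1+\ln d)/(2h)\le\frac12$, we can write
\begin{equation}
F_t(i)=a_0+\sum_{1\le\xi\le d/2}\frac{a_\xi}2\,\bigl|\phi_{\kappa_\xi}(i)+e^{\ii\theta_\xi}\phi_{\kappa_\xi+\xi}(i)\bigr|^2
\end{equation}
with $a_0\ge0$, real phases $\theta_\xi$, and $\kappa_\xi,\kappa_\xi+\xi\in K_t$. The constant term equals $a_0|\phi_\kappa(i)|^2$ for any $\kappa\in K_t$. Thus $F_t$ is the diagonal of a positive semidefinite matrix whose range lies in $\operatorname{span}\{\phi_\kappa:\kappa\in K_t\}$. The spectral decomposition of this matrix gives at most $|K_t|$ columns in that span whose squared moduli in row $i$ add up to $F_t(i)$. Give these columns the label $t$.

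For each of the $q-1$ other values of $t$, take the single column $\sqrt{c_t}\,\phi_\kappa$ with label $t$, using a frequency $\kappa$ that occurs nowhere else. This is possible by \eqref{room}. There are at most $d$ columns in all, and columns with different labels are orthogonal because they use disjoint frequencies. The column with label $q-1$ has squared norm $d$, and \eqref{partition} is condition \eqref{cover}. Lemma~\ref{cyclic} completes the proof.

\end{document}
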